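\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\ft{\mathfrak{t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fred}{Fred}

\begin{document}

\title[Twisted K-theory and maximal rank isotropy]
{Twisted equivariant K-theory of actions with maximal rank isotropy
via restriction to a maximal torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a compact Lie group act on a space $X$ with connected isotropy subgroups of maximal
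rank. Adem, Cantarero and G\'omez constructed a spectral sequence for the rational twisted
equivariant K--theory of $X$ whose $E_2$--term consists of Weyl group invariants. We give a
short proof of their theorem: restriction to the fixed set of a maximal torus identifies
the rational skeletal spectral sequence of $X$ with the invariant part of an ordinary
Atiyah--Hirzebruch spectral sequence. For inertia spaces this yields their formula for the
$E_2$--term, together with the collapse that they conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$. A
$G$-space $X$ has \textsl{connected maximal rank isotropy} if every isotropy subgroup $G_x$
is connected and contains a maximal torus of $G$. The invariants of such an action can often
be read off from the $W$-space $X^T$. Baird \cite[Theorem 3.5]{Baird} proved that
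$H_G^*(X;\C)\cong H_T^*(X^T;\C)^W$, and Adem and G\'omez \cite{AG} computed
$K_G^*(X)\otimes\Q$ in terms of $X^T$ when $X$ is compact and $\pi_1(G)$ is torsion--free.
The twisted case was taken up by Adem, Cantarero and G\'omez \cite{ACG}. Our purpose is to
give a short proof of their main result, which reads as follows.

\begin{thma}
Let $X$ be a $G$-space with connected maximal rank isotropy such that $X^T$ is a connected
$W$-CW complex of finite type. Let $P\to X$ be a $G$-equivariant principal $PU(\cH)$-bundle
that is trivial over a $G$-fixed point $x_0$. Then ${}^PK_G^*(X;\Q)$ is the abutment of a
spectral sequence with
\[
E_2^{p,q}=
\begin{cases}
H^p_{\pi_1(X^T)}(\widetilde{X^T};\cR_\Q)^W & \text{for $q$ even},\\
0 & \text{for $q$ odd}.
\end{cases}
\]
\end{thma}

The group in the formula is the Bredon cohomology of the universal cover of $X^T$ with
coefficients $\pi_1(X^T)/V\mapsto (R(T)\otimes\Q)^V$, where $\pi_1(X^T)$ acts on $R(T)$ by
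the holonomy of $P$. If $X$ is finite dimensional, then
${}^PK_G^*(X;\Q)={}^PK_G^*(X)\otimes\Q$ and the convergence is strong. If $X$ is infinite
dimensional, one has to rationalize skeleton by skeleton, and the convergence is
conditional. The statement in \cite{ACG} is written with $\otimes\,\Q$ in both cases, but in
the second it cannot be read literally (Remark~\ref{infinite}). The connectedness of $X^T$
is a standing assumption in \cite[\S 3]{ACG}. This assumption and the point $x_0$ serve only
to express the answer through a universal cover, and Theorem~\ref{general} needs neither.

The proof in \cite{ACG} first glues together a bundle of tori over $X^T$ and builds a
$W$-action on it. It then matches equivariant good covers of $X$, $X^T$ and
$\widetilde{X^T}$. The K--theory of each open set is identified with a Bredon cohomology
group of $\pi_1(X^T)\rtimes W$ by choosing paths, and these identifications are checked to
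be equivariant, independent of the choices and compatible with inclusions. Two
hypercohomology spectral sequences complete the argument. We use instead the single map
\[
\rho\colon {}^PK_G^*(X)\longrightarrow {}^PK_T^*(X^T)^W
\]
given by restricting sections. Since it is defined globally, it commutes with all
differentials, and it only has to be examined on one orbit. There it is the classical
isomorphism $R(H)\cong R(T)^{W_H}$, applied to a central extension of the isotropy group.
The spectral sequence on the right is a nonequivariant one, because $T$ acts trivially on
$X^T$.

The main application in \cite{ACG} concerns the inertia space
$\Lambda X=\{(x,g)\in X\times G\mid gx=x\}$. For $G$ simple and simply connected, acting on
itself by conjugation, let $P_n\to G$ represent $n$ times the standard generator of
$H_G^3(G;\Z)\cong\Z$, and let $Q_n$ be its pullback to $\Lambda X$.

\begin{thmb}
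Let $G$ be simple and simply connected of rank $r$, and let $n\neq 0$. Let $X$ be a compact
$G$-CW complex with connected maximal rank isotropy such that every $\pi_1(G_x)$ is
torsion--free. Then the spectral sequence for ${}^{Q_n}K_G^*(\Lambda X)\otimes\Q$ has
\[
E_2^{p+r,q}=\left[H^p(X^T;\Q)\otimes (R(T)^{sgn}_\Q/J_n)\right]^W
\]
for $p\ge 0$ and $q$ even, and all its other terms vanish. Moreover, it collapses at $E_2$.
\end{thmb}

The $W$-module $R(T)^{sgn}_\Q/J_n$ is defined in \S\ref{roots}. The formula for $E_2$ is
\cite[Theorem B]{ACG}, where $X$ is also required to have a fixed point. The collapse is the
conjecture in the introduction of that paper.

The ingredients of our argument have earlier sources. The use of skeleta and of
$R(H)\cong R(T)^{W_H}$ cell by cell is the method of \cite{AG} in the untwisted case, and
the twisted form of this isomorphism is also used in \cite{ACG}. The map $\rho$ is the
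K--theoretic counterpart of Baird's isomorphism. Freed, Hopkins and Teleman test a
restriction map to fixed points on orbits in \cite[\S 3]{FHT}. The holonomy of a twisting
is described there and in \cite[\S 2.2]{Meinrenken}. For $X=G$, the reduction to the maximal
torus and the translation action of $\pi_1(T)$ on the weights appear in \cite[\S 4]{FHTI}.
Evans and Pennig \cite{EP} also restrict to the torus to treat higher twists over $SU(n)$,
and then proceed through Bredon cohomology and Koszul complexes as in \cite{ACG}. No result
of \cite{ACG} or \cite{AG} is used in our proofs.

We list the properties of twisted K--theory that we need in \S\ref{background} and prove
Theorem A in \S\ref{main}. In \S\ref{roots} we compute the cohomology of $T$ with the
relevant local coefficients, and in \S\ref{inertia} we prove Theorem B. A short appendix
deals with cell structures.

\section{Background on twisted equivariant K-theory}\label{background}

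This section fixes notation and states the standard facts on which the proof rests. All
spaces are Hausdorff, and we write $A_\Q=A\otimes\Q$.

Let $P\to X$ be a $G$-equivariant principal $PU(\cH)$-bundle. The action of $G_x$ on the
fiber $P_x$ gives a homomorphism $G_x\to PU(\cH)$. Pulling back $U(\cH)$ we get a central
extension
\[
1\to \SS^1\to \widetilde{G}_x\xrightarrow{\ \tau_x\ } G_x\to 1 .
\]
For a closed subgroup $H\subset G_x$, let $R^{\tau_x}(H)$ be the summand of
$R(\tau_x^{-1}H)$ spanned by the irreducible representations of weight one, that is, those
on which $\SS^1$ acts by scalar multiplication. The bundle is \textsl{trivial} over a fixed
point $x_0$ if $\tau_{x_0}$ splits.

As in \cite[\S 2]{ACG}, twistings are understood to be $G$-stable. This means that each $x$
lies in a slice $S$ over which $P$ is $G_x$-isomorphic to $S\times P_x$, and that $\cH$
contains every irreducible representation of $\widetilde G_x$ of weight one infinitely
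often. By Frobenius reciprocity the second condition passes to closed subgroups of $G_x$.

Let $\Fred(P)\to X$ be the associated bundle of Fredholm operators, which has a base point
in each fiber. For an invariant pair $(A,B)$, the group ${}^PK_G^{-m}(A,B)$ is $\pi_m$ of
the space of $G$-equivariant sections over $A$ that equal the base point over $B$. Bott
periodicity extends this to all degrees. We use the following facts, for which see
\cite[\S 6]{AS} and \cite{FHTI}.

\begin{itemize}
\item[(K1)] These groups form a $2$-periodic cohomology theory on $G$-CW pairs over $X$,
which takes disjoint unions to products.

\item[(K2)] The group ${}^PK_G^q(Gx)$ is $R^{\tau_x}(G_x)$ for $q$ even and zero for $q$
odd. This identification is compatible with isomorphisms of the fiber and with restriction
to subgroups.
\end{itemize}

The same holds with $T$ in place of $G$. Now let $T$ act trivially on a CW complex $Y$, and
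let $P\to Y$ be a $T$-stable bundle. Equivariant sections of $\Fred(P)$ are then just
sections of the ordinary fiber bundle $\Fred(P)^T\to Y$. So the Atiyah--Hirzebruch spectral
sequence with local coefficients \cite[Theorem 20.4.1]{MS} applies, in the following form.

\begin{itemize}
\item[(K3)] The groups $\cL_y={}^PK_T^0(\{y\})=R^{\tau_y}(T)$ form a local system $\cL$ on
$Y$. In the spectral sequence for ${}^PK_T^*(Y)$ given by the skeleta of $Y$, the odd rows
vanish, and each even row of the first page is naturally the cellular cochain complex
$C^*(Y;\cL)$.
\end{itemize}

Finally we specify rational coefficients. Let $X$ be a $G$-CW complex of finite type with
skeleta $X_p$, and let $\mathbf{K}(X_p)$ be the periodic spectrum of equivariant sections
over $X_p$. We put
\[
{}^PK_G^m(X;\Q)=\pi_{-m}\operatorname*{holim}_p\, \mathbf{K}(X_p)_\Q .
\]
The spectral sequence of this tower is the skeletal spectral sequence of $X$ tensored with
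$\Q$. As for any tower of spectra, it converges conditionally to the homotopy groups of the
homotopy limit \cite{Boardman}. If $X$ is finite dimensional the tower is eventually
constant, so the spectral sequence converges strongly to ${}^PK_G^*(X)\otimes\Q$.

\section{The spectral sequence for actions with maximal rank isotropy}\label{main}

In this section we prove Theorem A. Let $X$ have connected maximal rank isotropy, let $P$ be
a twisting on $X$, and suppose that $Y=X^T$ is a $W$-CW complex. We regard $X$ as a $G$-CW
complex whose skeleta $X_p$ meet $Y$ in the skeleta $Y_p$. This is the setting of
\cite{ACG}, and by Lemma~\ref{cells} it is no restriction.

Let $y\in Y$. Its stabilizer $W_y$ is $N_{G_y}(T)/T$, the Weyl group of $G_y$. Also
\begin{equation}\label{orbit}
Gy\cap Y=Wy .
\end{equation}
Indeed, if $gy\in Y$ then $g^{-1}Tg$ is a maximal torus of $G_y$. It therefore equals
$hTh^{-1}$ for some $h\in G_y$, and $gy=(gh)y$ with $gh\in N_G(T)$.

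If $S$ is a slice through $y$, the projection of the open tube $GS$ onto $Gy$ sends
$GS\cap Y$ to the finite set $Wy$. Hence its fiber $S\cap Y$ is a neighborhood of $y$ in
$Y$. It follows that $P|_Y$ is $T$-stable, so (K3) applies to it.

The group $N_G(T)$ acts on $\Fred(P)^T\to Y$, and $T$ acts trivially. Thus $W$ acts on this
bundle, on its sections and on $\cL$. A $G$-equivariant section over $X$ restricts to a
$W$-invariant section over $Y$. Write $E$ and $\bar E$ for the skeletal spectral sequences
of ${}^PK_G^*(X)$ and ${}^PK_T^*(Y)$. Then $W$ acts on $\bar E$, and restriction is a
morphism of spectral sequences $\rho\colon E\to\bar E$ with values in the invariants.

\begin{proposition}\label{firstpage}
The map $\rho\colon E_1\to(\bar E_1)^W$ is an isomorphism.
\end{proposition}

\begin{proof}
The map in question is
\[
{}^PK_G^{*}(X_p,X_{p-1})\longrightarrow {}^PK_T^{*}(Y_p,Y_{p-1})^W .
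\]
By (K1) it is the product, over the $G$-cells of dimension $p$, of the corresponding maps
for the pairs $Gy\times(D^p,\partial D^p)$. Here $y\in Y$ lies on the central orbit of the
cell. By homotopy invariance of equivariant bundles \cite{Lashof}, the pullback of $P$ to
this cell is isomorphic to $P|_{Gy}\times D^p$. Using \eqref{orbit}, the two spaces of
sections for the cell are thus the $p$-fold loop spaces of those for $Gy$ and $Wy$. So it is
enough to consider
\[
{}^PK_G^{q}(Gy)\longrightarrow {}^PK_T^{q}(Wy)^W={}^PK_T^{q}(\{y\})^{W_y}.
\]
By (K2) both sides vanish for $q$ odd, and for $q$ even this is the restriction
$R^{\tau_y}(G_y)\to R^{\tau_y}(T)^{W_y}$.

Since $G_y$ is connected, $\widetilde G_y$ is a compact connected Lie group. It has maximal
torus $\widetilde T_y=\tau_y^{-1}(T)$ and Weyl group $W_y$. Hence restriction is an
isomorphism $R(\widetilde G_y)\cong R(\widetilde T_y)^{W_y}$ by \cite[VI, \S 2]{BtD}. It
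preserves the grading by the weight of the central circle, and our map is its part of weight
one.
\end{proof}

\begin{theorem}\label{general}
Suppose that $Y$ is of finite type. Then $\rho$ identifies $E_\Q$, the spectral sequence
for ${}^PK_G^*(X;\Q)$, with the direct summand $(\bar E_\Q)^W$ of $\bar E_\Q$. In particular
its odd rows vanish, and for $q$ even
\[
(E_2^{p,q})_\Q\cong H^p(Y;\cL_\Q)^W .
\]
\end{theorem}

\begin{proof}
Averaging over $W$ is an idempotent endomorphism of the spectral sequence $\bar E_\Q$, so its
image $(\bar E_\Q)^W$ is a spectral sequence and a direct summand. By
Proposition~\ref{firstpage}, the morphism $E_\Q\to(\bar E_\Q)^W$ is an isomorphism on the
first page, and hence on all later pages. As $Y$ has finitely many cells in each dimension,
$C^*(Y;\cL)_\Q=C^*(Y;\cL_\Q)$. The formula now follows from (K3).
\end{proof}

It remains to rewrite local coefficients in terms of the universal cover.

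\begin{proof}[Proof of Theorem A]
Put $\pi=\pi_1(Y,x_0)$ and fix a splitting $\widetilde G_{x_0}=G\times\SS^1$. This
identifies $\cL_{x_0}$ with $R(T)$, carrying its usual $W$-action. Transport in $\cL$ is
induced by local $T$-equivariant trivializations of $P$, hence by isomorphisms between the
central extensions $\widetilde T_y$. An automorphism of the extension $T\times\SS^1$ has the
form $(t,z)\mapsto(t,\chi(t)z)$ for a character $\chi$. So each $a\in\pi$ acts on $R(T)$ as
multiplication by a character $\phi_P(a)$. The homomorphism
\[
\phi_P\colon\pi\to\Hom(T,\SS^1)
\]
is the holonomy of $P$, and this is the action that defines $\cR_\Q$.

A point of $\widetilde Y$ is a homotopy class of paths starting at $x_0$, and $W$ acts on
such classes because it fixes $x_0$. Transport along these paths trivializes the pullback of
$\cL$ to $\widetilde Y$. The trivialization is $W$-equivariant: since $w\in W$ is an
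automorphism of the pair $(Y,\cL)$, it carries transport along $\beta$ to transport along
$w\beta$. Thus $\phi_P$ is $W$-equivariant, and so is the usual isomorphism
\begin{equation}\label{cochains}
C^*(Y;\cL_\Q)\cong\Hom_{\pi}(C_*(\widetilde Y),R(T)_\Q).
\end{equation}
Because $\pi$ acts freely on $\widetilde Y$, the right side is the Bredon cochain complex
with coefficients in $\cR_\Q$. Therefore
$H^p(Y;\cL_\Q)^W\cong H^p_\pi(\widetilde Y;\cR_\Q)^W$, and Theorem~\ref{general} finishes
the proof.
\end{proof}

\begin{remark}
All the maps above are $R(G)$-linear. Moreover, Proposition~\ref{firstpage} and
\eqref{cochains} hold over $\Z$ without any finiteness assumption. They identify each even
row of $E_1$ with $\Hom_{\pi\rtimes W}(C_*(\widetilde Y),R(T))$, which is the Bredon cochain
complex of $\pi\rtimes W$ with coefficients $(\pi\rtimes W)/V\mapsto R(T)^V$. This gives the
integral spectral sequence of \cite[Theorem 3.8]{ACG} as well.
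\end{remark}

\begin{remark}\label{infinite}
For infinite dimensional $X$, the abutment in Theorem A cannot be replaced by the algebraic
tensor product. Take $G$ and $P$ trivial and $X=\R P^\infty$. The $E_2$--term has dimension
one in total degree zero. However $K^0(\R P^\infty)\cong\Z\oplus\Z_2$, with $\Z_2$ the
$2$-adic integers \cite{Atiyah}, so $K^0(\R P^\infty)\otimes\Q$ is uncountable. The need to
distinguish the two rationalizations is also noted in \cite[\S 2]{FHT}.
\end{remark}

\section{Root systems and the cohomology of the maximal torus}\label{roots}

Here we carry out the one computation needed for Theorem B. From now on $G$ is simple and
simply connected of rank $r$. Let $\ft$ be the Lie algebra of $T$ and let
$\Gamma=\pi_1(T)\subset\ft$ be the kernel of the exponential map. We identify the weight
lattice $\Pi=\Hom(\Gamma,\Z)$ with $\Hom(T,\SS^1)$ and write $\theta_\lambda$ for the
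character given by $\lambda\in\Pi$. Thus $R(T)_\Q=\Q[\Pi]$.

Let $\alpha_1,\dots,\alpha_r$ be simple roots. Their coroots $\alpha_i^\vee$ form a basis of
$\Gamma$. The basic inner product is the invariant inner product for which the shortest
coroots have squared length $2$. It defines an injective homomorphism
$\kappa\colon\Gamma\to\Pi$, $v\mapsto\langle v,\cdot\rangle$, and
\[
\kappa(\alpha_i^\vee)=d_i\alpha_i,\qquad
d_i=\tfrac12\langle\alpha_i^\vee,\alpha_i^\vee\rangle\in\{1,2,3\}.
\]
Let $J_n\subset R(T)_\Q$ be the ideal generated by the elements
$\theta_{\alpha_i}^{nd_i}-1$. Then $R(T)_\Q/J_n=\Q[\Pi/n\kappa(\Gamma)]$, which is finite
dimensional for $n\ne0$. We denote by
\[
M_n=R(T)^{sgn}_\Q/J_n
\]
this quotient with the action of each $w\in W$ multiplied by $\det(w)=(-1)^{\ell(w)}$.

The $T$-fixed set of the conjugation action on $G$ is $T$. Let $\cL^n$ be the rational local
system on $T$ defined by $P_n$. Since $G$ is simply connected, $P_n$ is trivial over the
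identity, and the fiber of $\cL^n$ there is $R(T)_\Q$. We quote two facts about this
twisting. First, the holonomy of a twisting over $T$ is the component of its class in
$H^1(T;\Z)\otimes H^2(BT;\Z)=\Hom(\Gamma,\Pi)$ \cite[\S 2.2]{Meinrenken}. Second, for the
generator of $H^3_G(G;\Z)$ this component is the basic inner product
\cite[\S 3.1]{Meinrenken}. Hence $\phi_{P_n}=\pm n\kappa$. The sign depends on conventions
and plays no role below.

\begin{proposition}\label{torus}
If $n\neq0$, then $H^p(T;\cL^n)=0$ for $p\ne r$, and $H^r(T;\cL^n)\cong M_n$ as a
$W$-module.
\end{proposition}

\begin{proof}
By Poincar\'e duality and the contractibility of $\ft$,
\[
H^p(T;\cL^n)\cong H_{r-p}(T;\cL^n)\cong\Tor_{r-p}^{\Q[\Gamma]}(\Q,\Q[\Pi]).
\]
Since $n\kappa$ is injective, $\Gamma$ acts freely on the basis $\Pi$, and $\Q[\Pi]$ is a
free $\Q[\Gamma]$-module. So the only nonzero group is
$\Tor_0=\Q[\Pi/n\kappa(\Gamma)]$. An element $w\in W$ multiplies the fundamental class of
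$T$ by $\det(w)$, so duality twists the action by this sign.
\end{proof}

\section{Twisted K-theory of inertia spaces}\label{inertia}

We now apply Theorem~\ref{general} to $\Lambda X$, on which $G$ acts by
$h(x,g)=(hx,hgh^{-1})$.

\begin{proof}[Proof of Theorem B]
The isotropy group of $(x,g)$ is the centralizer of $g$ in $G_x$. It contains a maximal
torus of $G_x$. It is connected, as is the centralizer of any element in a compact connected
Lie group with torsion--free fundamental group \cite[IX, \S 5, no.~3]{Bourbaki}. Further,
$(\Lambda X)^T=X^T\times T$. This is a finite $W$-CW complex: by \eqref{orbit} the $G$-cells
of $X$ meet $X^T$ in $W$-cells, and the alcoves in $\ft$ give $W$-cells on $T$. So
Theorem~\ref{general} applies.

The local system on $X^T\times T$ is pulled back from $T$, so its cochain complex is
$C^*(X^T;\Q)\otimes C^*(T;\cL^n)$. By Proposition~\ref{torus}, the only nonzero terms on the
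second page of $\bar E_\Q$ are
\begin{equation}\label{E2}
(\bar E_2^{p+r,q})_\Q\cong H^p(X^T;\Q)\otimes M_n,\qquad p\ge0,\ q\text{ even}.
\end{equation}
Taking $W$-invariants gives the stated $E_2$--term.

To prove the collapse we count dimensions. For a finite CW complex $Z$ with trivial
$T$-action, put $h^*(Z)={}^{P_n}K_T^*(Z\times T)\otimes\Q$, with the twisting pulled back
from $T$. This is a nonequivariant, untwisted cohomology theory in $Z$ with values in
rational vector spaces. By Dold's theorem \cite{Dold}, every such theory satisfies
\[
h^m(Z)\cong\bigoplus_p H^p(Z;\Q)\otimes h^{m-p}(\mathrm{pt}).
\]
By (K3) and Proposition~\ref{torus}, $h^j(\mathrm{pt})$ is $M_n$ for $j\equiv r\pmod 2$ and
zero otherwise. Comparing with \eqref{E2}, we see that in each total degree the second page
of $\bar E_\Q$ has the same finite dimension as its abutment $h^*(X^T)$. Hence $\bar E_\Q$
collapses there, and so does its summand $E_\Q$.
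\end{proof}

\begin{remark}
The spectral sequence in \cite{ACG} is built from an open cover instead of skeleta. It has
the same $E_2$--term and the same abutment as ours. We have shown that these have equal
finite dimension in each total degree, so it collapses too.
\end{remark}

\begin{example}
Let $G=SU(2)$, $n>0$ and $m\ge2$. The space $X=\Hom(\Z^{m-1},G)$ has isotropy groups
conjugate to $G$ or $T$, with $X^T=T^{m-1}$ and $\Lambda X=\Hom(\Z^m,G)$. The generator of
$W$ acts by $(-1)^p$ on $H^p(T^{m-1};\Q)$ and by negation on $\Pi/n\kappa(\Gamma)=\Z/2n$.
The invariants and anti-invariants of $\Q[\Z/2n]$ have dimensions $n+1$ and $n-1$.
Theorem B therefore gives
\[
\dim_\Q\, {}^{Q_n}K^j_{SU(2)}(\Hom(\Z^m,SU(2)))\otimes\Q=
\begin{cases}
2^{m-2}(n+1) & \text{for $j$ even},\\
2^{m-2}(n-1) & \text{for $j$ odd}.
\end{cases}
\]
For $m=2$ this agrees with \cite[\S 5.4]{ACG}.
\end{example}

\section{Appendix: Cell structures}

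We justify here the choice of cells made at the start of \S\ref{main}. For compact $X$,
compare \cite[Theorem 2.2]{AG}.

\begin{lemma}\label{cells}
Let a compact connected Lie group $G$ act on $X$ with connected maximal rank isotropy, and
suppose that $Y=X^T$ is a $W$-CW complex. Then $X$ is a $G$-CW complex with skeleta
$X_p=GY_p$, and $X_p\cap Y=Y_p$. It has one $G$-cell for each $W$-cell of $Y$.
\end{lemma}

\begin{proof}
For $y\in Y$, the connected group $G_y\supset T$ is determined by its roots. These are the
roots $\alpha$ of $G$ with $s_\alpha\in W_y$, because every reflection in a Weyl group is
the reflection in a root. Thus $W_y$ determines $G_y$, and $G_y$ is constant on each open
cell of $Y$.

Choose one cell from each $W$-orbit of cells, with characteristic map $f_i\colon D_i\to Y$,
and let $H_i$ be the value of $G_y$ on its interior. By continuity $H_i$ fixes $f_i(D_i)$,
so we have a map
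\[
F\colon\coprod_i G/H_i\times D_i\to X,\qquad (gH_i,d)\mapsto gf_i(d).
\]
Every $G$-orbit meets $Y$, and by \eqref{orbit} it does so in a single $W$-orbit. Hence
$GY_p\cap Y=Y_p$, and $F$ maps the union of the interiors bijectively onto $X$. It sends the
boundary of each cell into finitely many cells of lower dimension, since $f_i$ does.

It remains to see that $F$ is a quotient map. Consider
\[
G\times\coprod_i (W\times D_i)\longrightarrow G\times Y\longrightarrow X .
\]
The first arrow is the product of a quotient map with the compact space $G$. The second is a
closed surjection, as $G$ is compact and $Y$ is closed in $X$. So the composite is a
quotient map. It factors continuously through $F$, and therefore $F$ is one too.
\end{proof}

\end{document}
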